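\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hes}{H}
\DeclareMathOperator{\N}{N}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Reciprocity in Quintic Fields]%
      {Reciprocity in Quintic Fields \\
       and the Generalized Fermat Equation $x^3+y^4+z^5=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the covariant of degree $30$ of an icosahedral binary form, and let
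$t$ be its octahedral factor, defined over a quintic field. We show that the
relevant values of $t$ lie in a single local square class, so that Hilbert
reciprocity becomes an explicit test for the equation $y^2=\pm f(u,v)$.
This gives a new proof of the theorem of Siksek and Stoll on $x^3+y^4+z^5=0$.
Starting from Edwards' parametrization, the proof can be checked by hand.
It needs no class groups, unit groups or Jacobians of genus $2$ curves.
\end{abstract}
\maketitle

%======================================================================

\section{Introduction}

Let $f$ be a squarefree integral binary form of even degree, with a factor $t$
over a number field $K$. If $f(u,v)$ is a non-zero square for coprime integers
$u$, $v$, then $t(u,v)$ is a square in $K$ up to one of finitely many
multipliers. There are two established ways to use this. Descent \cite{BS},
\cite{SS} lists the multipliers by means of the class group and units of $K$,
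and tests each of them locally. Alternatively, one can pair $t(u,v)$ with a
well-chosen element of $K$ and apply Hilbert reciprocity; Creutz and Srivastava
\cite{CS} made this into an algorithm (see also \cite{BC}). Both methods need
the square classes taken by $t(u,v)$ in the completions of $K$, and these are
normally found by a machine search. In this paper we show that for the forms
attached to the icosahedron, a single polynomial identity replaces the search
at the bad primes.

We apply this to the generalized Fermat equation of signature $(3,4,5)$, and
obtain a simpler proof of the following theorem of Siksek and Stoll \cite{SS}.

\begin{thm}\label{thm:main}
Let $x$, $y$, $z$ be coprime integers such that
\begin{equation}\label{eqn:main}
x^3+y^4+z^5=0.
\end{equation}
Then $xyz=0$. Thus $(x,y,z)$ is one of $(0,\pm1,-1)$, $(-1,0,1)$, $(1,0,-1)$,
$(-1,\pm1,0)$.
\end{thm}

Siksek and Stoll start from Edwards' solution \cite{Ed} of the equation of
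signature $(2,3,5)$, which leads them to $49$ curves of genus $14$. They develop
a theory of partial descent, with an algorithm for its Selmer sets, and run it in
{\tt MAGMA} on the $23$ curves that pass their local tests. This uses the class
groups and units of five quintic fields. They finish by computing Mordell--Weil
groups for quotient curves of genus $1$ and $2$. Theirs is the only proof listed
in the survey \cite{RG}. Chiba \cite[Section 1.3]{Ch} reports that OpenAI
released a formal proof of Beal's conjecture in December 2026. That statement
contains Theorem~\ref{thm:main}; we have not examined its proof and make no use
of it.

We also start from Edwards' theorem, which leaves $27$ equations
$y^2=\pm f_i(u,v)$. It is our only input that rests on a computer search.
Eight of the equations are impossible modulo $8$ or $24$
(Section~\ref{S:local}). In eleven more, $f_i$ has a rational factor that must
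be a square (Section~\ref{S:rational}). Here we use one elementary descent and
two classical facts:
\begin{enumerate}
\item[(A)] $10$ is not a sum of two rational cubes
  (P\'epin and Sylvester; see \cite{Sy}, \cite{Se});
\item[(B)] three fifth powers of non-zero integers that are in arithmetic
  progression are equal (D\'enes \cite[Satz 9]{De}).
\end{enumerate}
The last eight equations yield to the reciprocity formula of
Theorem~\ref{thm:rec} (Section~\ref{S:quintic}). For five of them it reads
$1=-1$ at once. For the other three it gives conditions modulo $31$ that cannot
be met.

The division into local, rational and quintic cases comes from \cite{SS}. So do
the rational factorizations in Section~\ref{S:rational}, the use of a sextic
factor over a quintic field, and three of the polynomials in
Table~\ref{table:base}. Our grouping of Edwards' forms was guided by the tables
of Freitas and Stoll \cite{FS}. The invariant theory is Klein's \cite{Kl}, and
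the use of explicit elements in place of class and unit groups follows
\cite{CS}. What we add is Lemma~\ref{lem:const}, the closed formula that results
from it, and the elementary treatment of the individual cases.

%======================================================================

\section{Icosahedral Forms}\label{S:ico}

For binary forms $F$, $G$, with $F$ of degree $d$, put
\[
\{F,G\}=F_uG_v-F_vG_u, \qquad
\Hes(F)=\frac{F_{uu}F_{vv}-F_{uv}^2}{d^2(d-1)^2}.
\]
We abbreviate $h=\sum_j\binom{12}{j}\alpha_ju^jv^{12-j}$ to
$[\alpha_0,\dots,\alpha_{12}]$, and set $g=\Hes(h)$ and $f=\{h,g\}/240$. Then
\begin{equation}\label{eqn:values}
h(0,1)=\alpha_0,\quad g(0,1)=\alpha_0\alpha_2-\alpha_1^2,\quad
f(0,1)=\alpha_1g(0,1)-\tfrac12\alpha_0(\alpha_0\alpha_3-\alpha_1\alpha_2).
\end{equation}
To get the values at $(1,0)$, reverse the $\alpha_j$ and change the sign of $f$.
To get those at $(\pm1,1)$, replace $\alpha_j$ by
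$\sum_k(\pm1)^k\binom{12-j}{k}\alpha_{j+k}$.

We call $h$ \emph{icosahedral} if it is $\GL_2(\CC)$-equivalent to
$uv(u^{10}+11u^5v^5-v^{10})$, the forms $f$, $g$, $h$ lie in $\Z[u,v]$, and
\begin{equation}\label{eqn:syz}
f^2+g^3+h^5=0.
\end{equation}
By \eqref{eqn:syz}, a substitution taking one icosahedral form to another has a
sixth root of unity as its determinant. We may scale it by a twelfth root of
unity, so any two such forms are $\SL_2(\CC)$-equivalent. Identities between
covariants can therefore be checked on the model
\begin{equation}\label{eqn:model}
h=-(e+6w)(e^2+60ew-1980w^2),\qquad e=45u^4+v^4,\quad w=u^2v^2,
\end{equation}
which is the form $h_3$ of Table~\ref{table:forms}. We shall need
\begin{equation}\label{eqn:cov}
\{f,h\}=360g^2,\qquad \Hes(f)=gh^3.
\end{equation}
The first identity comes from applying $\{\,\cdot\,,h\}$ to \eqref{eqn:syz}.
For the second, recall that $f$, $g$, $h$ generate the invariants of the binary
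icosahedral group, so that every invariant of degree $56$ is a multiple of
$gh^3$. On the model $f=-30uv^{29}+\cdots$, and both sides equal $-1$ at $(0,1)$.

\begin{lem}\label{lem:mod8}
Let $P\equiv P'\pmod 2$ be pairs of coprime integers. Then
$f(P)\equiv f(P')\pmod 4$. If $f(P)$ is odd, the congruence holds modulo $8$.
\end{lem}

\begin{proof}
Using $\SL_2(\Z)$ we may take $P=(0,1)$ and $P'=(2k,v)$ with $v$ odd. Write
$f(u,1)=c_0+30c_1u+435c_2u^2+\cdots$. Then $c_2\in\Z_2$, and
$c_0c_2-c_1^2=g(P)h(P)^3$ by \eqref{eqn:cov}, so $c_1\in\Z_2$. Hence
$f(P')\equiv c_0+4k(c_1+c_2)\pmod 8$. If $c_0$ is odd, then $g(P)h(P)$ is even
by \eqref{eqn:syz}, and so $c_1\equiv c_2\pmod 2$.
\end{proof}

On the model, put $t=16uv(45u^4-v^4)$ and $W=-4(e^2+540w^2)$. These are Klein's
octahedral and cube forms \cite[Part I, Chapter IV]{Kl}. With our scaling, his
identities read
\begin{gather}
3t^5+10ht^3+15h^2t=8f,\label{eqn:brioschi}\\
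(t^2+h)W=4g,\qquad W^3=-(9t^4+33ht^2+64h^2),\qquad
\Hes(t)=\tfrac{16}{9}W.\label{eqn:W}
\end{gather}
We transport $t$ and $W$ to any icosahedral form by an element of $\SL_2(\CC)$.

\begin{lem}\label{lem:expand}
Let $\rho=t(0,1)\ne0$ and $\omega=W(0,1)$. Then
\begin{equation}\label{eqn:expand}
t/\rho=L^6+15bL^4u^2+20cL^3u^3-45b^2L^2u^4-12bcLu^5-(27b^3+8c^2)u^6,
\end{equation}
where $L=v+ku$ and
\[
\alpha_0k=\alpha_1+\frac{\omega^2}{6\rho},\qquad
b=\frac{16\omega}{9\rho^2},\qquad
c=\frac{8(33\rho^2+128\alpha_0)}{27\rho^3},\qquad
4b^3+c^2=-\frac{320}{3\rho^2}.
\]
\end{lem}

\begin{proof}
Choose $k$ so that $t/\rho=\sum\binom6j t_jL^{6-j}u^j$ with $t_0=1$ and $t_1=0$,
and put $b=t_2$, $c=t_3$. The fourth transvectant of $t$ with itself vanishes,
since it does on the model. Thus
\[
t_0t_4-4t_1t_3+3t_2^2=t_0t_5-3t_1t_4+2t_2t_3=t_0t_6-9t_2t_4+8t_3^2=0,
\]
which gives \eqref{eqn:expand}. Applying $\{\,\cdot\,,h\}$ to
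\eqref{eqn:brioschi} gives $\{t,h\}=12W^2$. Applying $\{\,\cdot\,,t\}$ to the
formula for $W^3$ then gives $\{W,t\}=132t^2+512h$. Moreover
$\frac{16}9W=\Hes(t)=\rho^2(bL^8+4cL^7u+\cdots)$. Evaluating these three
identities at $(0,1)$ gives the formulae for $k$, $c$ and $b$. The last relation
follows from the formula for $W^3$.
\end{proof}

In view of \eqref{eqn:brioschi} we write
\[
\Phi_{z,a}(T)=3T^5+10zT^3+15z^2T-8a .
\]
Small generators for its root fields are supplied by Klein's principal resolvent
(\emph{loc.\ cit.}). If $\Phi_{z,a}(r)=0$ and $D=-a^2-z^5\neq0$, then
\begin{equation}\label{eqn:theta}
\theta=\frac{2(\lambda r+\mu)}{r^2+z}
\quad\text{is a root of}\quad X^5+5AX^2+5BX+C,
\end{equation}
where
\begin{align*}
DA&=z^2\mu^3+3a\lambda\mu^2-3z^3\lambda^2\mu-az\lambda^3,\\
4DB&=3(z\mu^4+6z^2\lambda^2\mu^2+8a\lambda^3\mu-3z^3\lambda^4),\\
2DC&=3(3\mu^5+10z\lambda^2\mu^3+15z^2\lambda^4\mu+8a\lambda^5).
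\end{align*}

%======================================================================

\section{A Reciprocity Formula}\label{S:rec}

Let $h$ be icosahedral, and let $P$ be a pair of coprime integers such that
\begin{equation}\label{eqn:param}
f(P)=sy^2,\qquad g(P)=x,\qquad h(P)=z,\qquad s=\pm1,
\end{equation}
where $x$, $y$, $z$ are non-zero and pairwise coprime. We shall compare $P$ with
a known pair of coprime integers $P_0$. Write
\[
h(P_0)=m^2z_0,\qquad f(P_0)=m^5a_0,
\]
where $m$, $z_0$ and $3a_0$ are non-zero integers. Let $n$ be the part of
$|a_0|$ that is prime to $30$. We assume that $n$ is squarefree and prime to
$z_0$, and that $\Phi_{z_0,a_0}$ is irreducible.

Then $r=t(P_0)/m$ is a root of $\Phi_{z_0,a_0}$, and $K=\Q(r)$ is a quintic
field. It has exactly one real place, because $\Phi_{z_0,a_0}'=15(T^2+z_0)^2$.
Moving $P_0$ to $(0,1)$, we see from Lemma~\ref{lem:expand} and \eqref{eqn:W}
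that $t\in K[u,v]$. The five conjugates of $t$ are distinct solutions of
\eqref{eqn:brioschi}, so $\tau=t(P)$ has characteristic polynomial
$\frac13\Phi_{z,sy^2}$. For a prime $\fP$ of $K$ above $p$, let $\nu_\fP$ be the
valuation with $\nu_\fP(p)=1$, and let $\N_\fP$ be the norm from $K_\fP$ to
$\Q_p$. We write $\N$ for the norm from $K$ to $\Q$.

\begin{lem}\label{lem:const}
The quotient $t(P_0)/\tau$ is a square in $K_\fP$ in each of these cases:
\begin{enumerate}
\item[(i)] $\fP\mid2$, $\nu_\fP(\tau)=0$ and $\nu_\fP(t(P_0))<6$;
\item[(ii)] $\fP\mid3$ and $\nu_\fP(\tau)=\nu_\fP(t(P_0))=-1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu=\nu_\fP$. Using $\SL_2(\Z)$ we may take $P=(0,1)$. We evaluate
\eqref{eqn:expand}, with $\rho=\tau$, at $P_0$.

In case (i), $\omega$ is integral by \eqref{eqn:W}, so $\nu(b)\ge4$ and
$\nu(c)\ge3$. For $2\le j\le6$ the coefficient of $L^{6-j}u^j$ therefore has
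valuation at least $j+2$. If $\nu(L)\ge1$, every term has valuation at least
$6$, contrary to hypothesis. So $\nu(L)<1$, and $t(P_0)/\tau=L^6(1+\delta)$ with
$\nu(\delta)>2$. This is a square.

In case (ii), $\omega=4x/(\tau^2+z)$ has valuation at least $1$. Hence $b$ is
integral, and so is $c$, by the last relation of Lemma~\ref{lem:expand}. As
$t(P_0)/\tau$ is a unit, $L$ is integral too. Thus
$t(P_0)/\tau\equiv(L^3+cu^3)^2\pmod 3$, and Hensel's Lemma applies.
\end{proof}

We now impose conditions at the three bad primes.
\begin{enumerate}
\item[(C2)] Either $(2)=\fl\,\fm^4$ in $K$, $z$ is odd and $\nu_\fm(mr)<6$; or
  $z\equiv z_0\equiv0\pmod4$ and $a_0$ is an odd integer.
\item[(C3)] Either $(3)=\fp^2\fq^3$ in $K$ and $3\nmid z_0$; or $3$ is totally
  ramified in $K$.
\item[(C5)] The prime $5$ is totally ramified in $K$.
\end{enumerate}
For a prime $\ell\mid n$, the polynomial $\Phi_{z_0,a_0}$ is separable modulo
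$\ell$ and has the root $0$. So if $\eta\in K$ is a unit at the primes dividing
$n$, setting $r=0$ gives a residue $\bar\eta\in(\Z/n\Z)^\times$. Let $J(\eta)$
be the Jacobi symbol $\bigl(\frac{\bar\eta\N\eta}{n}\bigr)$.

\begin{thm}\label{thm:rec}
Assume \textup{(C2)}, \textup{(C3)} and \textup{(C5)}, and put $\xi=sa_0r\tau$
and $d=sma_0$. Then $\xi$ has square norm, and even order at every prime not
dividing $30n$. If $\eta\in K^\times$ is a unit at the primes dividing $n$, then
the Hilbert symbols satisfy
\begin{equation}\label{eqn:rec}
\prod_{\fP\nmid30n}(\eta,\xi)_\fP=(\N_\fm\eta,d)_2\,(\N_\fp\eta,d)_3\,J(\eta).
\end{equation}
The factor at $2$ or $3$ is omitted when the second alternative holds in
\textup{(C2)} or \textup{(C3)} respectively. When $3\mid m$ we also assume that
$\N_\fp\eta$ is a square.
\end{thm}

A factor on the left of \eqref{eqn:rec} is $-1$ precisely when $\eta$ has odd
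order at $\fP$ and $\xi$ is not a square in $K_\fP$.

\begin{proof}
We have $\N r=8a_0/3$ and $\N\tau=8sy^2/3$, so $\N\xi$ is a square. Let
$\fP\nmid30$, so that $\tau$ is integral at $\fP$. If $\fP\mid\tau$, then
$\fP\mid y$ and $\fP\nmid z$, and \eqref{eqn:brioschi} shows that $\tau$ has the
same order as $y^2$. Thus $\tau$ has even order at $\fP$. If moreover
$\fP\nmid n$, then $a_0r$ is a unit at $\fP$. This proves the first assertion.
By Hilbert reciprocity, it remains to evaluate $(\eta,\xi)$ at the places
dividing $30n\infty$.

Let $\ell\mid n$. Then $a_0r$ has order $2$ at the prime $(\ell,r)$, and order
$1$ at the other primes above $\ell$. The quadratic characters of $\eta$ at
those other primes have product $\bigl(\frac{\bar\eta\N\eta}{\ell}\bigr)$.
So the primes dividing $n$ contribute $J(\eta)$.

At the real place $\xi$ is positive, since its norm is. In a totally ramified
extension of $\Q_p$ of odd degree, with $p$ odd, the norm is bijective on square
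classes. Hence $\xi$ is a square at the prime above $5$, and also at the prime
above $3$ when $3$ is totally ramified.

Suppose $(3)=\fp^2\fq^3$. Then $3\nmid z$, for otherwise the reciprocal of
$\Phi_{z,sy^2}$ would be Eisenstein. The Newton polygons give
$\nu_\fp(\tau)=\nu_\fp(r)=-1/2$. So $\tau/(mr)$ has even order, and $\xi$ is
$\pm d$ times a square in $K_\fp$. If $3\nmid m$ the sign is $+$, by
Lemma~\ref{lem:const}. In either case $(\eta,\xi)_\fp=(\N_\fp\eta,d)_3$.
Since $\N\xi$ and $\N_\fp\xi$ are squares, so is $\N_\fq\xi$, and therefore
$\xi$ is a square at $\fq$.

Suppose the first alternative of (C2) holds. As
$\Phi_{z,sy^2}\equiv T(T+1)^4\pmod2$, the element $\tau$ is a unit at $\fm$.
By Lemma~\ref{lem:const}, $\xi/d$ is a square in $K_\fm$, so
$(\eta,\xi)_\fm=(\N_\fm\eta,d)_2$. Taking norms shows that $\xi$ is a square in
$K_\fl=\Q_2$.

In the second alternative, $2$ is totally ramified, and $\tau$ and $r$ have
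valuation $3/5$. By \eqref{eqn:brioschi},
\[
24sy^2/\tau=9(\tau^2+z)^2+12z(\tau^2+3z).
\]
The two terms have valuations $12/5$ and at least $26/5$, so $6s\tau$ is a
square at the prime above $2$. The same argument applies to $6a_0r$, and so
$\xi$ is a square there.
\end{proof}

%======================================================================

\section{Edwards' Parametrization}

Table~\ref{table:forms} lists the $27$ forms found by Edwards, numbered as in
\cite{FS}. We write $f_i$, $g_i$ for the covariants of $h_i$. (Our indices do not
match the labels of the curves in \cite{SS}.)

\begin{thm}[Edwards {\cite[pp.~235--236]{Ed}}]\label{thm:Ed}
The forms $h_1,\dots,h_{27}$ are icosahedral. Every solution of $a^2+b^3+c^5=0$
in coprime integers equals $(\pm f_i(P),g_i(P),h_i(P))$ for some $i$ and some
pair $P$ of coprime integers.
\end{thm}

\begin{table}
\small
\begin{tabular}{r|l}
$i$ & $h_i$\\ \hline
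1&$[0,1,0,0,0,0,-144/7,0,0,0,0,-20736,0]$\\
2&$[-1,0,0,-2,0,0,80/7,0,0,640,0,0,-102400]$\\
3&$[-1,0,-1,0,3,0,45/7,0,135,0,-2025,0,-91125]$\\
4&$[1,0,-1,0,-3,0,45/7,0,-135,0,-2025,0,91125]$\\
5&$[-1,1,1,1,-1,5,-25/7,-35,-65,-215,1025,-7975,-57025]$\\
6&$[3,1,-2,0,-4,-4,24/7,16,-80,-48,-928,-2176,27072]$\\
7&$[-10,1,4,7,2,5,80/7,-5,-50,-215,-100,-625,-10150]$\\
8&$[-19,-5,-8,-2,8,8,80/7,16,64,64,-256,-640,-5632]$\\
9&$[-7,-22,-13,-6,-3,-6,-207/7,-54,-63,-54,27,1242,4293]$\\
10&$[-25,0,0,-10,0,0,80/7,0,0,128,0,0,-4096]$\\
11&$[6,-31,-32,-24,-16,-8,-144/7,-64,-128,-192,-256,256,3072]$\\
12&$[-64,-32,-32,-32,-16,8,248/7,64,124,262,374,122,-2353]$\\
13&$[-64,-64,-32,-16,-16,-32,-424/7,-76,-68,-28,134,859,2207]$\\
14&$[-25,-50,-25,-10,-5,-10,-235/7,-50,-49,-34,31,614,1763]$\\
15&$[55,29,-7,-3,-9,-15,-81/7,9,-9,-27,-135,-459,567]$\\
16&$[-81,-27,-27,-27,-9,9,171/7,33,63,141,149,-67,-1657]$\\
17&$[-125,0,-25,0,15,0,45/7,0,27,0,-81,0,-729]$\\
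18&$[125,0,-25,0,-15,0,45/7,0,-27,0,-81,0,729]$\\
19&$[-162,-27,0,27,18,9,108/7,15,6,-51,-88,-93,-710]$\\
20&$[0,81,0,0,0,0,-144/7,0,0,0,0,-256,0]$\\
21&$[-185,-12,31,44,27,20,157/7,12,-17,-76,-105,-148,-701]$\\
22&$[100,125,50,15,0,-15,-270/7,-45,-36,-27,-54,-297,-648]$\\
23&$[192,32,-32,0,-16,-8,24/7,8,-20,-6,-58,-68,423]$\\
24&$[-395,-153,-92,-26,24,40,304/7,48,64,64,0,-128,-512]$\\
25&$[-537,-205,-133,-123,-89,-41,45/7,41,71,123,187,205,-57]$\\
26&$[359,141,-1,-21,-33,-39,-207/7,-9,-9,-27,-81,-189,-81]$\\
27&$[295,-17,-55,-25,-25,-5,31/7,-5,-25,-25,-55,-17,295]$
\end{tabular}
\medskip
\caption{Edwards' forms.}\label{table:forms}
\end{table}

Suppose from now on that \eqref{eqn:main} has a coprime solution with
$xyz\neq0$. Then \eqref{eqn:param} holds with $h=h_i$ and $P=(u,v)$ for some $i$.
We shall rule out each value of $i$.

%======================================================================

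\section{Local Conditions}\label{S:local}

\begin{lem}\label{lem:parity}
If $i\in\{12,13,23\}$ then $u$ is odd. If $i\in\{1,2,6,8,10,11,20,24\}$ then $v$
is odd. In all other cases $u+v$ is odd. Moreover, $z$ is odd if
$i\in\{9,13,15,16,21,23,24\}$.
\end{lem}

\begin{proof}
In the first group $\alpha_0$ and $\alpha_1$ are even, and in the second
$\alpha_{11}$ and $\alpha_{12}$ are even. In the third,
$\alpha_j\equiv\alpha_{j+2}\pmod2$ for all $j$. By \eqref{eqn:values}, $g$ and
$h$ are both even at $(0,1)$, $(1,0)$ and $(1,1)$ respectively, so $P$ avoids
that class modulo $2$. The last claim follows from
$z\equiv\alpha_0v+(\alpha_4+\alpha_8)uv+\alpha_{12}u\pmod2$.
\end{proof}

\begin{lem}
The index $i$ is not in $\{5,6,7,8,11,14,19,25\}$.
\end{lem}

\begin{proof}
Formula \eqref{eqn:values} gives the following values modulo $8$ on the two
classes allowed by Lemma~\ref{lem:parity}.
\[
\begin{array}{c|cccccccc}
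i&5&6&7&8&11&14&19&25\\ \hline
f_i(0,1)&5&6&5&2&7&2&5&5\\
f_i(1,0)&3& &5& & &2&5&5\\
f_i(1,1)& &2& &2&7& & &
\end{array}
\]
Since $sy^2\equiv0,4,\pm1\pmod 8$, Lemma~\ref{lem:mod8} leaves only $i=11$ and
$s=-1$. Now $h_{11}\equiv0\pmod3$, so $3\nmid y$ and $f_{11}(P)\equiv-1\pmod3$.
But at $(0,1)$, $(1,0)$, $(1,1)$, $(-1,1)$ the form $f_{11}$ is congruent to
$1$, $1$, $1$, $0$ modulo $3$.
\end{proof}

%======================================================================

\section{Rational Factors}\label{S:rational}

Suppose $f=FG$ in $\Z[\frac12][u,v]$, with $F$ positive definite. An odd prime
dividing $F(P)$ and $G(P)$ divides $f(P)$, $f_u(P)$ and $f_v(P)$. By
\eqref{eqn:cov} it divides both $y$ and $360x^2$, so it is $3$ or $5$. If these
two primes can be excluded, then the odd part of $F(P)$ is a square.

\subsection{Dealing with $i=3,4,12,17,18,27$}

The forms $h_4$, $h_{17}$, $h_{18}$ equal $h_3(k^{1/4}u,k^{-1/4}v)$ for
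$k=-1$, $1/5$, $-1/5$. Furthermore,
\[
64h_{12}=h_3(u,u+2v),\qquad 64h_{27}=h_{17}(u+v,v-u).
\]
Let $(U,V)$ be $(u,u+2v)$ if $i=12$, $(u+v,v-u)$ if $i=27$, and $(u,v)$
otherwise. The form $f_3$ is divisible by $uv(405u^4+30u^2v^2+v^4)$. So $f_i$ is
divisible by $UVF$, where
\[
F=\begin{cases}
405U^4\pm30U^2V^2+V^4&(i=3,4,12),\\
81U^4\pm30U^2V^2+5V^4&(i=17,18,27),
\end{cases}
\]
with the minus sign for $i=4$, $18$. If $3$ or $5$ divides $F(P)$, then it
divides $U$ or $V$, and the outer coefficients of $h_3$, $h_{17}$ show that it
divides $z$. This is impossible, as it also divides $y$. By
Lemma~\ref{lem:parity}, $F(P)$ is odd or $\equiv4\pmod{16}$. So $F(P)$ is a
square, and $UV\ne0$ because $y\neq0$. Hence $V^2/U^2$ or $5V^2/U^2$ is the
non-zero abscissa of a rational point on
\[
E:Y^2=X(X^2\pm30X+405).
\]

We show that there is no such point, by the usual descent \cite[Chapter III]{ST}
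through the $2$-isogenous curve $E':Y^2=X(X^2\mp60X-720)$. On $E$, the square
class of $X$ is represented by a divisor of $15$ that is a norm from
$\Q(\sqrt{-5})$, hence by $1$ or $5$. On $E'$ it is represented by a divisor of
$30$ that is a norm from $\Q(\sqrt5)$, hence by $\pm1$ or $\pm5$. The class $-1$
would need $c^2=-a^4\mp60a^2b^2+720b^4$ with $a$, $b$ coprime. Then $3\mid a$
and $(c/3)^2\equiv2\pmod3$, which is absurd. So both images have order $2$, and
$E$ has rank $0$. As $\#E(\F_{11})$ is $8$ or $16$, the group $E(\Q)$ is a
$2$-group. Its only point of order $2$ is $(0,0)$, which is not a double since
$405$ is not a square. Thus $E(\Q)=\{O,(0,0)\}$.

\subsection{Dealing with $i=2,10,26$}

Let $(A,B,q)$ be, in the three cases,
\[
(v^6,\,320u^6,\,8u^3v^3),\qquad (5v^6,\,64u^6,\,8u^3v^3),\qquad
\bigl((v-u)^6,\,5(v+u)^6,\,(v^2-u^2)^3\bigr).
\]
With $p=A-B$ and $F=A+B$ we have $h=-(p^2+55pq-155q^2)$ and $8f=FG$, where
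\[
G=(8p^2-100pq+2135q^2)(p^2-350pq-2180q^2)\equiv8h^2\pmod{15}.
\]
Since $y$ and $z$ are coprime, the odd part of $F(P)$ is a square. By
Lemma~\ref{lem:parity}, $F(P)\equiv5\pmod8$ if $i=10$, and $F(P)\equiv6\pmod8$
if $i=26$. Both are impossible.

So $i=2$ and $v^6+320u^6=c^2$. Here $v$ is odd, $5\nmid v$ as $y$ and $z$ are
coprime, and $u\ne0$ as $x\ne0$. The integers $(c\pm v^3)/2$ are coprime, with
difference $v^3$ and product $10(2u^2)^3$. Hence $\pm v^3$ equals $10a^3-b^3$ or
$2a^3-5b^3$ for some non-zero coprime $a$, $b$. The first equation contradicts
(A), and the second is impossible modulo $9$.

\subsection{Dealing with $i=1,20$}

Let $(U,V)$ be $(144u^5,v^5)$ or $(16u^5,9v^5)$ respectively. Then
$h=-12uv(U^2+11UV-V^2)$ and $f=-(U^2+V^2)G$, where
\[
G=U^4+522U^3V-10006U^2V^2-522UV^3+V^4\equiv(U^2+11UV-V^2)^2\pmod5.
\]
As $y$ and $z$ are coprime, so are $U$ and $V$. In particular $3\nmid U^2+V^2$.
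Also $5$ does not divide both $U^2+V^2$ and $G$. Hence $U^2+V^2$ is an odd
square, and $U=2ab$, $V=\pm(a^2-b^2)$ with $a$ even and prime to $b$. The
integers $a$, $b$, $b+a$, $b-a$ are pairwise coprime, and their product
$\pm72(uv)^5$ is non-zero because $z\ne0$. So they are fifth powers, apart from
a factor $8$ in $a$ and a factor $9$ in one of the four.

If the factor $9$ is in $a$, then $b-a$, $b$, $b+a$ contradict (B). Otherwise we
work modulo $11$, where the fifth powers are $0$, $\pm1$. Two of $b$, $b+a$,
$b-a$ then lie in $\{0,\pm1\}$, and the third lies in $\{0,\pm2\}$. If
$a\equiv0$, these three are equal and non-zero, which is impossible. If
$a\equiv\pm8$, then $(b+a)-(b-a)\equiv\pm5$, which is also impossible.

%======================================================================

\section{Quintic Factors}\label{S:quintic}

The indices that remain are $9$, $13$, $15$, $16$, $21$, $22$, $23$, $24$.
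For each of them, Table~\ref{table:base} gives a point $P_0$, the values $m$,
$z_0$, $a_0$ obtained from \eqref{eqn:values}, and a pair $(\lambda,\mu)$.
It also gives the polynomial $\phi$ of the resulting element $\theta$ in
\eqref{eqn:theta}, taken with $(z,a)=(z_0,a_0)$. The row $i=15$ is derived from
the row $i=21$ by the identity
\begin{equation}\label{eqn:15}
64h_{15}(u,v)=h_{21}(u+v,u-v).
\end{equation}
This substitution has determinant $-2$, and we take
$-8t_{15}(u,v)=t_{21}(u+v,u-v)$.

\begin{table}[ht]
\small
$\begin{array}{r|c|r|c|c|l|r}
i&P_0&m&(z_0,a_0)&(\lambda,\mu)&\phi&\theta_\fl\\ \hline
9&(0,1)&1&(-7,7792)&(5,31)&X^5-10X^2-15X-6&-18\\
13&(0,1)&8&(-1,3)&(1,1)&X^5-10X^2-15X-6&-18\\
15&(1,-1)&-8&(-185,-647992)&(-1,-307)&X^5+20X^2+30X+60&22\\
16&(0,1)&9&(-1,1/3)&(1,1)&X^5+30X^2+45X+18&-18\\
21&(0,1)&1&(-185,-647992)&(-1,-307)&X^5+20X^2+30X+60&22\\
22&(0,1)&5&(4,-349)&(3,7)&2X^5+10X^2+30X+9&\\
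23&(0,1)&8&(3,-10)&(3,1)&X^5+90X+36&-10\\
24&(1,0)&16&(-2,6)&(-2,2)&X^5+20X^2+30X+60&22
\end{array}$
\medskip
\caption{Base points. Here $\theta_\fl$ is the root of $\phi$ in $\Z_2$,
modulo $64$.}\label{table:base}
\end{table}

The Newton polygons of $\phi(X+j)$ with $|j|\le3$ show that $5$ is always
totally ramified in $\Q(\theta)$. In particular $\Phi_{z_0,a_0}$ is irreducible.
They also show that $(2)=\fl\,\fm^4$ unless $i=22$, and that $(3)=\fp^2\fq^3$
unless $i=23$, where $3$ is totally ramified. For $i\ne22$, $z$ is odd by
Lemma~\ref{lem:parity}, and $\nu_\fm(mr)$ is $0$, $3$ or $9/2$. For $i=22$, all
coefficients of $h$ are divisible by $4$. Thus Theorem~\ref{thm:rec} applies in
every case.

The terms of \eqref{eqn:rec} are easy to find when $\eta$ is a polynomial in
$\theta$. We have $\bar\theta=2\mu/z_0$ and
$\N_\fm\eta=\N\eta/\eta(\theta_\fl)$. At $3$ we have $\theta\equiv0\pmod\fp$,
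and $\theta\equiv1\pmod\fq$ unless $i=16$. If $\eta$ is a unit at $\fp$ then
$\N_\fp\eta$ is a square; otherwise we use $\N_\fp\eta=\N\eta/\N_\fq\eta$.
In the tables below, $d$ and the local norms are given up to squares.

\subsection{Dealing with $i=13,16,22,23,24$}

We choose $\eta$ as follows.
\[
\begin{array}{r|c|c|c|c|c||c|c|c}
i&\eta&\N\eta&\N_\fm\eta&\N_\fp\eta&d&(\N_\fm\eta,d)_2&(\N_\fp\eta,d)_3&J(\eta)\\
\hline
13&\theta^2-1&60&5&1&6s&-1&1&1\\
16&\theta+1&-2&2&1&3s&-1&1&1\\
22&\theta&-9/2& &1&-1745s& &1&-1\\
23&\theta&-36&10& &-5s&-1& &1\\
24&\theta&-60&6&3&6s&-s&s&1
\end{array}
\]
Here $n=1$ except for $i=22$, where $J(\eta)=\bigl(\frac{-7}{349}\bigr)=-1$.
In each row the right side of \eqref{eqn:rec} is $-1$. But $\eta$ is a unit
outside $30$, so the left side is $1$, a contradiction.

\subsection{Dealing with $i=15,21$}

Here $a_0=-8n$ with $n=80999=107\cdot757$. Put $\varepsilon=sm$. Up to squares,
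$d$ is $2\varepsilon$ in $\Q_2$ and $-\varepsilon$ in $\Q_3$. Besides $\theta$
we use the element $\theta'$ given by $(\lambda,\mu)=(18,-353)$. It is a root of
$4X^5+860X^2-1335X+558$, with $\theta'_\fl\equiv2\pmod{16}$ and
$\theta'\equiv1\pmod\fq$.
\[
\begin{array}{c|c|c|c|c|c}
\eta&\N\eta&\N_\fm\eta&\N_\fp\eta&\bar\eta&J(\eta)\\ \hline
\theta+2&-48&-2&1&984/185&-1\\
\theta+3&93&5&3&1169/185&-1\\
\theta'&-279/2&1&1&706/185&1
\end{array}
\]
The first row gives $(-2,2\varepsilon)_2=-1$, so $\varepsilon$ is $-1$ or $-8$.
For both values, the right side of \eqref{eqn:rec} is $1$ in the other two rows.
Outside $30$, the elements $\theta+3$ and $\theta'$ generate the primes
$\fP_1=(31,r-19)$ and $\fP_2=(31,r-11)$. Hence $\xi$ is a square at $\fP_1$ and
at $\fP_2$.

Let $P'=P$ if $i=21$, and $P'=(u+v,u-v)$ if $i=15$. By \eqref{eqn:15}, up to
squares we have $f_{21}(P')=\varepsilon$ and $\xi=\varepsilon a_0r\,t_{21}(P')$.
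The quadratic residues modulo $31$ are
\[
1,\,2,\,4,\,5,\,7,\,8,\,9,\,10,\,14,\,16,\,18,\,19,\,20,\,25,\,28,
\]
and $a_0\equiv1\pmod{31}$. So $t_{21}(P')$ is a non-square at $\fP_1$ and a
square at $\fP_2$, while $8f_{21}(P')$ is a non-square in $\Q_{31}$.
By Lemma~\ref{lem:expand}, with $\omega=4g(0,1)/(r^2+z_0)$, the reductions of
$t_{21}(X,1)$ at the two primes are
\begin{align*}
T_1&=15X^6+14X^5-6X^4+16X^3-5X^2-2X+19,\\
T_2&=-2X^6+21X^5+18X^4+13X^3+6X^2+2X+11.
\end{align*}
All our forms have even degree, so it suffices to run through $\PP^1(\F_{31})$.
The values of $T_1$ are as follows.
{\small\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{c|*{17}{r}}
X&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&\infty\\ \hline
T_1(X)&19&20&9&22&20&18&9&24&18&16&23&8&24&30&4&6&15\\
T_1(-X)& &26&12&23&6&19&19&3&6&18&6&10&3&11&28&5&
\end{array}
\]}%
None is zero, and sixteen are non-residues. At these sixteen points we compute
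$T_2$. Where that is a residue, we also compute $h_{21}$, and then $8f_{21}$
from \eqref{eqn:brioschi}.
{\small\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{c|*{16}{r}}
X&3&7&10&12&13&15&-1&-2&-3&-4&-7&-8&-10&-12&-13&\infty\\ \hline
T_2&7&12&30&12&2&20&28&4&30&2&1&20&3&10&19&29\\
h_{21}&3& & & &24&10&17&22& &21&13&10& &18&24& \\
8f_{21}&28& & & &14&19&28&2& &2&2&19& &19&28&
\end{array}
\]}%
Every entry of the last row is a residue, a contradiction.

\subsection{Dealing with $i=9$}

Here $a_0=16n$ with $n=487$, and $\bar\theta=-62/7$. Up to squares, $d$ is $-s$
in $\Q_2$ and $s$ in $\Q_3$.
\[
\begin{array}{c|c|c|c}
\eta&\N\eta&\N_\fp\eta&J(\eta)\\ \hline
\theta+1&2&1&1\\
\theta^2+\theta+6&48\cdot31&-3&-1\\
(\theta-2)(\theta^2+5\theta+8)&(44\cdot31)^2&1&-1
\end{array}
\]
In the first row $\N_\fm\eta$ is $-2$ up to squares. So $(-2,-s)_2=1$, which
forces $s=-1$. Then $d$ is a square in $\Q_2$, and the right side of
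\eqref{eqn:rec} is $1$ in the second row and $-1$ in the third. We have
\[
\Phi_{z_0,a_0}\equiv3(T-13)(T^2-2T+19)(T^2+15T+12)\pmod{31}.
\]
The three factors are irreducible; let $\fP_1$, $\fP_2$, $\fP_3$ be the
corresponding primes. The second row shows that $\xi$ is a square at $\fP_1$.
In the third row, each factor of $\eta$ is divisible once by $(11,\theta-2)$,
and $\eta$ is a unit at $\fP_1$, where $\theta\equiv-8$. So outside $30$ it has
odd order at exactly one prime, which is $\fP_2$ or $\fP_3$. Thus $\xi$ is a
non-square at one of these two primes, and hence at both, since its norm is a
square.

Write the residue field at $\fP_2$ as $\F_{31}(\iota)$, with $\iota^2=-1$ and
$r\equiv1+7\iota$. An element of this field is a square precisely when its norm
is. So $r$ is a square at $\fP_2$ and a non-square at $\fP_1$, and
$sa_0\equiv20$ is a residue. It follows that $\tau$ is a non-square at both
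$\fP_1$ and $\fP_2$. If $31\mid y$, then $\fP_1\mid\tau$, and by
\eqref{eqn:brioschi} $\tau$ has the square class of $-8/15\equiv16$ at $\fP_1$.
This is impossible, so $\tau$ is a unit at both primes. The reductions of
$t_9(X,1)$ are
\begin{align*}
T_1&=3X^6+4X^5+5X^4+19X^3+11X^2+12X+13,\\
T_2&=17X^6+10X^5+11X^4+10X^3+X^2+13X+1\\
&\qquad+\iota\,(26X^6+27X^5+13X^4+11X^3+3X^2+12X+7).
\end{align*}
We tabulate $T_1$, and then the norm of $T_2$ at the points where $T_1$ is a
non-residue.
{\small\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{c|*{17}{r}}
X&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&\infty\\ \hline
T_1(X)&13&5&13&9&21&30&12&1&18&21&0&0&10&28&23&11&3\\
T_1(-X)& &28&25&5&27&13&8&27&16&20&0&12&4&6&0&28&
\end{array}
\]
\[
\begin{array}{c|*{14}{r}}
X&0&2&4&5&6&9&14&15&-4&-5&-7&-11&-13&\infty\\ \hline
\text{norm of }T_2&19&15&7&25&2&25&4&28&1&15&28&2&16&4
\end{array}
\]}%
Only $X=2$ and $X=-5$ survive. At both points $T_1=13$ and $h_9=-1$, so
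$8f_9=5$ by \eqref{eqn:brioschi}. This is a residue, whereas $8f_9(P)=-8y^2$ is
not.

All $27$ indices are now excluded, and Theorem~\ref{thm:main} is proved. \qed

%======================================================================

\end{document}
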